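\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tor}{Tor}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A short proof of the Brun--R\"omer bound for multigraded Tor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brun and R\"omer proved that if $M$ and $N$ are bounded below $\Z^n$-graded
modules over $S=K[x_1,\dots,x_n]$ and $\Tor_p^S(M,N)\ne0$, then
$\dim_K\Tor_i^S(M,N)\ge\binom pi$ for $0\le i\le p$. We give a one-page proof,
which also yields their information on multidegrees. It is a single induction
on $p$: split the basis of a minimal free resolution according to the degree
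in one variable, and apply Pascal's rule. A separate section recovers their
version over an arbitrary coefficient ring.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field, $S=K[x_1,\dots,x_n]$ and $\m=(x_1,\dots,x_n)$. All modules
are $\Z^n$-graded, with $\deg x_s=\eps_s$ the $s$-th unit vector, and all maps
preserve degrees. For $a,b\in\Z^n$ put $|a|=a_1+\dots+a_n$. We write $b\le a$
for the coordinatewise order, and $b<a$ if also $b\ne a$. A module $M$ is
\emph{bounded below} if $M_a=0$ for $|a|\ll0$. Modules need not be finitely
generated.

\begin{theorem}[Brun--R\"omer \cite{BR}]\label{main}
Let $M$ and $N$ be bounded below $S$-modules with $\Tor_p^S(M,N)_a\ne0$, and
let $0\le i\le p$. Then $\Tor_i^S(M,N)_b\ne0$ for at least $\binom pi$
distinct degrees $b$ satisfying
\begin{equation}\label{star}
b\le a\qquad\text{and}\qquad |b|\le|a|-(p-i).\tag{$*$}
\end{equation}
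In particular, $\dim_K\Tor_i^S(M,N)\ge\binom pi$.
\end{theorem}

The last assertion is the main theorem \cite[Theorem 1.1]{BR}. The statement
about degrees is the field case of \cite[Theorem 3.3]{BR}.

\subsection*{Previous work}
For $N=K$ the theorem contains the multigraded case of the
Buchsbaum--Eisenbud--Horrocks conjecture. Binomial lower bounds were proved by
Evans and Griffith \cite{EG} for quotients by monomial ideals, and by Santoni
\cite{Sa} and Charalambous \cite{Ch} for multigraded modules of finite length.
Charalambous also obtained the bound $\binom ci$ for the Betti numbers of a
finitely generated multigraded module of codimension $c$. R\"omer \cite{Ro}
treated linear strands. See \cite[Section 5]{BG} for a survey. Recently Dai and
Yu \cite[Theorem 4.2]{DY} gave a topological proof of a weaker bound for
Stanley--Reisner rings, with the largest height of a minimal prime in place of
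the projective dimension.

The only proof of the full theorem that I know of is the original one. It
introduces \emph{poly-exact-sequences}, which are systems of groups and exact
sequences indexed by all subsets of the variables. It proves a vanishing lemma
and a ``pushing'' lemma for these systems. It then proves a counting theorem by
induction on the subset. That induction carries an auxiliary set of $r$ fixed
coordinates and has two cases, the second of which makes $p-r$ recursive calls.
Finally, a poly-exact-sequence is constructed from the change-of-rings modules
$S\otimes_{K[x_j\,:\,j\in J]}M$.

\subsection*{What is new}
The contribution of this note is the proof in Section~\ref{sec:proof}, which
needs none of that apparatus. It works directly in a minimal free resolution.
The differential of one basis element singles out a variable $x_s$, and this
variable separates two families of degrees, of sizes $\binom{p-1}{i}$ and
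$\binom{p-1}{i-1}$. The induction hypothesis is just the theorem for Betti
numbers, with no auxiliary parameter. No Koszul homology or rigidity theorem
is used.

The passage from $\Tor(M,N)$ to Betti numbers is the classical reduction to the
diagonal \cite[Chapter V]{Se}; we include its proof. The idea of adding a
``bottom'' and a ``top'' contribution with respect to one variable goes back to
the finite length case (see \cite{Sa} and \cite[Section 5]{BD}), and
multidegrees are counted by Pascal's rule in \cite{Ro}. Our induction also
parallels the familiar proof that a polytope has at least as many faces as a
simplex of the same dimension: count the faces in one facet, and the faces
through a vertex outside it.

Section~\ref{sec:rings}, which is not needed for Theorem~\ref{main}, proves
\cite[Theorem 3.3]{BR} over every commutative coefficient ring.

\section{The proof}\label{sec:proof}

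A \emph{minimal resolution} is a complex $F=(\cdots\to F_1\to F_0)$ of free
$S$-modules with homogeneous bases, such that $H_j(F)=0$ for $j\ge1$ and
$dF\subseteq\m F$.

\begin{proposition}\label{prop}
Let $F$ be a minimal resolution, let $e$ be a basis element of $F_p$ of degree
$a$, and let $0\le i\le p$. Then $F_i$ has basis elements in at least
$\binom pi$ distinct degrees $b$ satisfying \eqref{star}.
\end{proposition}

\begin{proof}
We use induction on $p$, for all $n$ and $F$ at once. If $i=p$, take $b=a$. So
let $i<p$. We have $de\ne0$, since otherwise
$e\in dF_{p+1}\subseteq\m F_p$. As $de\in\m F_{p-1}$, some basis element $f$ of
$F_{p-1}$ has degree $c<a$. Choose $s$ with $c_s<a_s$.

\smallskip
\emph{Degrees with $b_s<a_s$.} Induction applied to $f$ gives basis elements of
$F_i$ in $\binom{p-1}{i}$ distinct degrees $b$ with $b\le c$ and
$|b|\le|c|-(p-1-i)$. These degrees satisfy \eqref{star} and have $b_s<a_s$.
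This suffices if $i=0$, so let $i\ge1$.

\smallskip
\emph{Degrees with $b_s=a_s$.} Put $\bar S=S/(x_s)$ and $\bar F=F/x_sF$. The
homology sequence of
\[
0\longrightarrow F(-\eps_s)\xrightarrow{\ x_s\ }F\longrightarrow\bar F
\longrightarrow0
\]
shows that $H_j(\bar F)=0$ for $j\ge2$. Discard $\bar F_0$, and keep only the
degrees whose $s$-th coordinate is $a_s$:
\[
G_j=\bigoplus_{b\,:\,b_s=a_s}(\bar F_{j+1})_b\qquad(j\ge0).
\]
Since $d$ preserves degrees, $G$ is a complex with $H_j(G)=0$ for $j\ge1$.
Multiplication by $\bar S$ does not change the $s$-th coordinate of a degree,
so $G_j$ is $\bar S$-free on those basis elements of $F_{j+1}$ whose degree has
$s$-th coordinate $a_s$. Also $dG\subseteq\m G$. Thus $G$, graded by the other
$n-1$ coordinates, is a minimal resolution over the polynomial ring $\bar S$,
and $e$ is a basis element of $G_{p-1}$.

Induction now gives basis elements of $G_{i-1}$, hence of $F_i$, in
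$\binom{p-1}{i-1}$ distinct degrees $b$ with $b_s=a_s$. They satisfy
\eqref{star} because $(p-1)-(i-1)=p-i$.

\smallskip
The two sets of degrees are disjoint, and
$\binom{p-1}{i}+\binom{p-1}{i-1}=\binom pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that $N=K$. The module $M$ has a minimal resolution, by the usual
construction. Lift a homogeneous basis of $M/\m M$ to get a map $F_0\to M$ from
a bounded below free module. Its cokernel $C$ is bounded below and equals
$\m C$, so $C=0$. Its kernel is bounded below and lies in $\m F_0$, so we can
iterate. For the resulting resolution $F$ we have $\Tor_j^S(M,K)=F_j/\m F_j$,
and Proposition~\ref{prop} is the assertion.

For general $N$, take graded free resolutions $P$ of $M$ and $Q$ of $N$. By the
K\"unneth formula, $P\otimes_KQ$ is a free resolution of the bounded below
module $L=M\otimes_KN$ over $S\otimes_KS=K[x,y]$, where
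$\deg x_s=\deg y_s=\eps_s$. Put $t_s=x_s-y_s$, which is homogeneous of degree
$\eps_s$, and let $T=K[t_1,\dots,t_n]$. Since $K[x,y]=T[y]$ is free over $T$,
the complex $P\otimes_KQ$ is also a $T$-free resolution of $L$. Reducing it
modulo $(t_1,\dots,t_n)$ gives $P\otimes_SQ$. Hence there are
degree-preserving isomorphisms
\begin{equation}\label{diag}
\Tor_j^T(L,K)\cong H_j(P\otimes_SQ)\cong\Tor_j^S(M,N).
\end{equation}
Apply the first case to the $T$-module $L$.
\end{proof}

\begin{remark}
The same induction bounds the ranks of the differentials. In the setting of
Proposition~\ref{prop}, for $1\le i\le p$, the matrix of
$d\colon F_i\to F_{i-1}$ has a nonzero minor of size $\binom{p-1}{i-1}$ whose
rows and columns have degrees $\le a$. For $i=p$ this says $de\ne0$. For $i<p$,
induction applied to $f$ gives a nonzero minor of size $\binom{p-2}{i-1}$ in
degrees with $b_s<a_s$, which suffices if $i=1$. If $i\ge2$, induction applied
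to $G$ gives one of size $\binom{p-2}{i-2}$ in degrees with $b_s=a_s$. The
differential of a basis element with $b_s<a_s$ involves no basis element with
$b_s=a_s$. So the two submatrices are the diagonal blocks of a block triangular
submatrix of size $\binom{p-1}{i-1}$, and its determinant is nonzero.
\end{remark}

\section{Arbitrary coefficient rings}\label{sec:rings}

\begin{theorem}[{\cite[Theorem 3.3]{BR}}]\label{ring}
Let $R$ be a commutative ring and $S=R[x_1,\dots,x_n]$. Let $M$ and $N$ be
bounded below $S$-modules, one of which is flat over $R$. If
$\Tor_p^S(M,N)_a\ne0$ and $0\le i\le p$, then $\Tor_i^S(M,N)_b\ne0$ for at
least $\binom pi$ distinct degrees $b$ satisfying \eqref{star}.
\end{theorem}

Minimal resolutions need not exist here, but the two-term recursion still
works. Instead of passing to $G$, we keep track of a set of fixed coordinates,
as in \cite{BR}. The observation $de\ne0$ is replaced by the following lemma,
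a graded form of the classical rigidity argument for Koszul homology. Put
\[
B_j=\{b\in\Z^n:\Tor_j^S(M,N)_b\ne0\}.
\]

\begin{lemma}\label{descent}
If $a\in B_p$ and $A\subseteq\{1,\dots,n\}$ has $r<p$ elements, then there is
$c\in B_{p-1}$ with $c<a$ and $c|_A=a|_A$.
\end{lemma}

\begin{proof}
The proof of \eqref{diag} holds with $R$ in place of $K$. Indeed, $P$ and $Q$
are also $R$-free resolutions, so $H_j(P\otimes_RQ)=\Tor_j^R(M,N)=0$ for
$j\ge1$. Let $H_j^k$ be the $j$-th Koszul homology of $t_1,\dots,t_k$ on
$L=M\otimes_RN$. It is bounded below and vanishes for $j>k$, and
$H_j^n\cong\Tor_j^T(L,R)\cong\Tor_j^S(M,N)$. The long exact sequence of Koszul
homology \cite[Section 1.6]{BH} contains
\[
(H_j^{k-1})_{b-\eps_k}\longrightarrow(H_j^{k-1})_b\longrightarrow
(H_j^k)_b\longrightarrow(H_{j-1}^{k-1})_{b-\eps_k}.
\]

Number the variables so that $A=\{1,\dots,r\}$, and let
$D=\{c: c<a,\ c|_A=a|_A\}$. If the lemma fails, then the following holds for
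$k=n$:
\begin{equation}\label{bad}
(H_{p-1}^k)_c=0\ \text{ for all }c\in D,\qquad\text{and}\qquad(H_p^k)_a\ne0.
\end{equation}
Suppose \eqref{bad} holds for some $k>r$. For every $c\in D$ we have
$c-\eps_k\in D$, and the map
$(H_{p-1}^{k-1})_{c-\eps_k}\to(H_{p-1}^{k-1})_c$ is onto. Being bounded below,
$H_{p-1}^{k-1}$ therefore vanishes in all degrees in $D$. In particular it
vanishes in degree $a-\eps_k$, so $(H_p^{k-1})_a$ maps onto $(H_p^k)_a\ne0$.
Thus \eqref{bad} holds for $k-1$. Descending to $k=r$ gives $H_p^r\ne0$, which
contradicts $r<p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ring}]
Let $a\in B_p$, and let $A$ have $r$ elements, where $r\le i\le p$. We show by
induction on $p-r$ that at least $\binom{p-r}{i-r}$ degrees $b\in B_i$ satisfy
\eqref{star} and $b|_A=a|_A$. The theorem is the case $A=\emptyset$.

If $i=p$, take $b=a$. Otherwise take $c$ from Lemma~\ref{descent} and choose
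$s$ with $c_s<a_s$; then $s\notin A$. Induction applied to $c\in B_{p-1}$ and
$A$ gives $\binom{p-r-1}{i-r}$ of the required degrees, all with $b_s<a_s$.
This suffices if $i=r$. If $i>r$, induction applied to $a\in B_p$ and
$A\cup\{s\}$ gives $\binom{p-r-1}{i-r-1}$ more, all with $b_s=a_s$. Pascal's
rule finishes the proof.
\end{proof}

\end{document}
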